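\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\J}{\mathsf J}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title[Forms preserving free infinite divisibility]{Forms of arbitrary degree with a linear part preserving free infinite divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be the sum of a nonzero self-adjoint non-commutative form of degree $d\ge2$ and a real linear form in which every variable occurs. We prove that $T$ preserves free infinite divisibility if and only if the form is alternating and $d=2$ or $d=4$. The case $d=2$ is a theorem of Ejsmont, Lehner, Popa and Szpojankowski. The proof rests on a formula which expresses the free cumulant series of any polynomial as a critical value. Sufficiency then follows from a Fock space model, and necessity from a bound on poles and a count of colored noncrossing partitions.
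\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with self-adjoint polynomials
\begin{equation}\label{eq:T}
T=\sum_{i_1,\dots,i_d=1}^n a_{i_1,\dots,i_d}\,x_{i_1}\cdots x_{i_d}+\sum_{i=1}^n b_ix_i,\qquad d\ge2,
\end{equation}
in non-commuting variables. We say that a polynomial $P$ \emph{preserves free infinite divisibility} if $P(X_1,\dots,X_n)$ is freely infinitely divisible (FID) for every free family of FID variables $X_i$.

Arizmendi, Hasebe and Sakuma \cite{AHS} proved that the commutator has this property and asked for other such polynomials. Ejsmont and Lehner \cite{EL} showed that the quadratic forms which have it are the skew-symmetric ones. After a special case in \cite{PS}, Ejsmont, Lehner, Popa and Szpojankowski \cite{ELPS} obtained the same answer for \eqref{eq:T} with $d=2$. In higher degree we know only of examples. There is a positive one in \cite{EL}, and there are negative ones in \cite[Section 17]{Zhao}. Three cubic examples in \cite{ELPS} give a negative answer to Voiculescu's question whether all self-adjoint Lie polynomials have the property. The different setting of $R$-diagonal variables is treated in \cite{KPZ}.

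Here we treat all $d$. Our main result, Theorem~\ref{main}, says that if the tensor $a$ is nonzero and all $b_i\neq0$, then
\begin{center}
\emph{$T$ preserves free infinite divisibility $\iff$ $a$ is alternating and $d\in\{2,4\}$.}
\end{center}
Thus there is exactly one new family. Its basic member is
\[
\sum_{\sigma\in\mathfrak S_4}\sgn(\sigma)\,x_{\sigma(1)}x_{\sigma(2)}x_{\sigma(3)}x_{\sigma(4)}+b_1x_1+b_2x_2+b_3x_3+b_4x_4,
\]
which is not a Lie polynomial. Sufficiency holds for all real $b_i$, and for $d=2$ we prove it without assuming freeness. We also deduce that a self-adjoint Lie polynomial has the property for every choice of its linear part exactly when its degree is at most two.

In place of the involution of \cite{EL,ELPS} we use a formula valid for every polynomial. It writes the cumulant series as a critical value with respect to Boolean cumulants. It was suggested by the description of the $R$-transform through spherical integrals \cite{GM}; other fixed point equations involving Boolean cumulants appear in \cite{LS}. Our operator model adapts that of \cite{ELPS} and the Fock space construction of \cite{GSS}.

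Section 2 fixes notation and proves two lemmas on power series. The cumulant formula is established in Section 3 and the operator model in Section 4. In Section 5 we show that $a$ must be alternating of even degree, and that for $d\ge6$ certain signed sums over partitions would have to vanish. Section 6 shows that they do not. These results are assembled in Section 7, which ends with examples showing that the hypotheses are needed.

\section{Preliminaries}

\subsection{Free cumulants and free infinite divisibility}
Throughout, $X_1,\dots,X_n$ are bounded self-adjoint elements of a tracial $W^*$-probability space; see \cite{NS} for background. We regard their free cumulants as a linear functional on polynomials without constant term,
\[
\kappa(x_{i_1}\cdots x_{i_r})=\kappa_r(X_{i_1},\dots,X_{i_r}).
\]
It is invariant under rotation of words. The family is \emph{jointly FID} if $\kappa(p^*p)\ge0$ for all such polynomials $p$. For one variable this is equivalent to free infinite divisibility \cite[Theorem 13.16]{NS}. Since mixed cumulants of free variables vanish, a free family of FID variables is jointly FID.

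Let $\PP$ be the span of the nonempty words of length at most $d$, and write $P=\sum_wP_w\,w$ for $P\in\PP$. We put
\[
F_P(z)=\sum_{m\ge1}\kappa_m\bigl(P(X_1,\dots,X_n)\bigr)\frac{z^m}{m}.
\]
For $\beta$ in the dual space $\PP^*$ let
\[
\widehat P(\beta)=\sum_wP_w\sum_{r\ge1}\ \sum_{w=w_1\cdots w_r}\beta(w_1)\cdots\beta(w_r),
\]
where the $w_i$ are nonempty. This is the value at $P$ of the functional with Boolean cumulants $\beta$. The gradient $\nabla\widehat P(\beta)$ is an element of $\PP$.

For $I=\{i_1<\dots<i_r\}\subseteq[n]$ the \emph{standard polynomial} is
\[
S_I=\sum_{\sigma\in\mathfrak S_r}\sgn(\sigma)\,x_{i_{\sigma(1)}}\cdots x_{i_{\sigma(r)}},\qquad S_\emptyset=1.
\]
A form of degree $d$ is \emph{alternating} if its coefficient tensor is, that is, if it is a linear combination of the $S_I$ with $|I|=d$.

\subsection{Configurations}

\begin{defi}
A \emph{configuration} is a sequence of nonempty words, called \emph{factors}, written around a circle, together with a noncrossing partition of their letters. Its weight is the product of the values of $\kappa$ on the blocks. The index of a letter is its \emph{color}.
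\begin{enumerate}
\item A gap between two cyclically consecutive letters is \emph{outer} if it follows the last letter of a factor, and \emph{inner} otherwise. A block \emph{bridges} a gap if it contains both neighbouring letters.
\item Two distinct gaps are \emph{linked} if the two arcs between them are unions of blocks. The classes of mutually linked gaps form a noncrossing partition, the Kreweras complement.
\item A configuration is \emph{connected} if no two outer gaps are linked. An inner gap is \emph{exposed} if it is linked to an outer gap. A connected configuration without exposed gaps is \emph{tight}.
\end{enumerate}
\end{defi}

A bridged gap is linked to no other gap. If a gap is not bridged, then the arc from the next letter to the last letter of its block is a proper union of blocks. Hence \emph{a configuration is tight if and only if every outer gap is bridged}.

In this language the formula for cumulants of products (\cite{KS}, \cite[Theorem 11.12]{NS}) states that $\kappa_m(w_1(X),\dots,w_m(X))$ is the total weight of the connected configurations with factors $w_1,\dots,w_m$. We denote the total weight of the tight ones by $\D_m(w_1,\dots,w_m)$, extend $\D_m$ multilinearly, and define a formal power series on $\PP$ by
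\[
\D(H)=\sum_{m\ge1}\frac1m\D_m(H,\dots,H).
\]

\subsection{Lemmata}
Let $\D$ be any formal power series on a finite-dimensional space and $q$ a polynomial on the dual space. Suppose that $H$ and the coefficients of $q$ are power series without constant term in some parameters. The equations
\begin{equation}\label{eq:crit}
\beta=\D'(H+K),\qquad K=\nabla q(\beta)
\end{equation}
have a unique formal solution, found by iteration. At this solution put
\[
\Psi_\D(H;q)=\D(H+K)+q(\beta)-\beta(K).
\]

\begin{lemm}\label{lem:crit}
The series $\Psi=\Psi_\D(H;tq)$ is the unique formal solution of $\partial_t\Psi=q(\partial_H\Psi)$ with $\Psi|_{t=0}=\D(H)$. With $\beta^0=\D'(H)$,
\begin{equation}\label{eq:exp}
\Psi=\D(H)+tq(\beta^0)+\frac{t^2}2\D''(H)\bigl(\nabla q(\beta^0),\nabla q(\beta^0)\bigr)+O(t^3),
\end{equation}
and all further coefficients are polynomials in the derivatives of $\D$ at $H$. Adding a linear term $\beta\mapsto\beta(H_1)$ to the second argument of $\Psi_\D$ has the same effect as adding $H_1$ to the first.
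\end{lemm}

\begin{proof}
By \eqref{eq:crit} the expression defining $\Psi$ is stationary in $K$ and $\beta$. Hence $\partial_H\Psi=\beta$ and $\partial_t\Psi=q(\beta)$. The differential equation determines the coefficients of $t^k$ recursively and gives \eqref{eq:exp}. The last assertion follows by translating $K$.
\end{proof}

The next lemma is the source of all our necessary conditions.

\begin{lemm}\label{lem:poles}
Let $Y_\eta$, $\eta\in\R$, be self-adjoint variables whose cumulants are polynomials in $\eta$, and write $\sum_m\kappa_m(Y_\eta)z^m/m=\sum_k\eta^kF_k(z)$. Suppose that $\kappa_m(Y_0)=\int t^m\,d\nu$ for $m\ge2$, where $\nu$ is a finitely supported positive measure on $\R\setminus\{0\}$. Suppose also that each $F_k$, $k\ge1$, is rational, with finite poles only at the points $1/t$, $t\in\supp\nu$. Fix $a\in\supp\nu$ and let $p_k$ be the order of the pole of $F_k$ at $1/a$.
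\begin{enumerate}
\item[(a)] If $Y_\eta$ is FID for a sequence $\eta\downarrow0$, then $p_k\le2k$ and the coefficient of $(1-az)^{-2}$ in $F_1$ is nonnegative. If this coefficient is zero, then $p_2\le2$.
\item[(b)] If $Y_\eta$ is FID for all real $\eta$, then $p_k\le k$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $F_k(0)=0$, for $k\ge1$ there is a finite expansion
\[
F_k(z)=\sum_{t\in\supp\nu\cup\{0\}}\ \sum_{r\ge1}\frac{m^{(k)}_{t,r}}r\Bigl(\frac z{1-tz}\Bigr)^r .
\]
Let $\sigma_\eta$ be the functional $x^m\mapsto\kappa_m(Y_\eta)$ on $x^2\R[x]$. Its coefficient of $\eta^k$ is $f\mapsto\sum m^{(k)}_{t,r}f^{(r)}(t)/r!$. Put $m_0=\nu(\{a\})$ and $m_r=\sum_{k\ge1}m^{(k)}_{a,r}\eta^k$, and let $o_r$ be the order of the formal series $m_r$. Then $o_0=0$, $o_2\ge1$ and $o_r\to\infty$.

Given $N$, choose a real polynomial $e$ which equals $1$ to high order at $a$ and vanishes to high order at $0$ and at the other atoms. Then $\sigma_\eta(e^2(x-a)^r)\equiv m_r$ modulo $\eta^N$ for all $r\ge0$. When $Y_\eta$ is FID, the left-hand sides form a positive semidefinite Hankel matrix. As $N$ is arbitrary, the leading coefficient of each nonzero $m_{2r}$ is positive, and
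\[
2o_{r+s}\ge o_{2r}+o_{2s}.
\]
If some $o_{2r}$ is infinite, these inequalities make every $o_r$ with $r\ge2$ infinite, and we are done. Otherwise $(o_{2r})$ is concave and tends to infinity, so it is strictly increasing, and $o_{2r+1}>o_{2r}$. Thus $o_r\ge o_2-1+r/2$ for $r\ge2$, which proves (a). In case (b) every $o_{2r}$ is even, so $o_r\ge r$.
\end{proof}

\section{Free cumulants of polynomials}

\subsection{General case}
Only traciality is used in the following formula.

\begin{theo}\label{thm:formula}
For every $P\in\PP$ we have $F_P(z)=\Psi_\D(0;z\widehat P)$.
\end{theo}

\begin{proof}
Consider connected configurations in which each factor is marked either \emph{loose} or \emph{rigid}, and in which no rigid factor contains an exposed gap. Multiply the weight by $zP_w$ for each loose factor $w$ and by $H_w$ for each rigid one, and divide by the number of factors. Let $\mathcal G(H,z)$ be the total. Then $\mathcal G(H,0)=\D(H)$ and $\mathcal G(0,z)=F_P(z)$. By Lemma~\ref{lem:crit} it suffices to prove $\partial_z\mathcal G=\widehat P(\partial_H\mathcal G)$.

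By rotation invariance, $\beta(w)=\partial\mathcal G/\partial H_w$ is the sum over marked configurations with rigid first factor $w$, where the coefficient of this factor and the division are omitted. In the same way $\partial_z\mathcal G=\sum_wP_w\varphi(w)$, where $\varphi(w)$ is the corresponding sum with loose first factor.

Take a configuration counted by $\varphi(w)$ and cut $w=w_1\cdots w_r$ at its exposed gaps. Each cut is linked to exactly one outer gap. Since the classes of linked gaps do not cross, the other factors fall into consecutive, possibly empty, groups $g_r,\dots,g_1$ such that the circle reads
\[
w_1\cdots w_r\,g_r\cdots g_1
\]
and each piece $w_ig_i$ is a union of blocks. The links of the whole configuration are generated by the links at the cuts and the links within the pieces. Hence each piece is a connected configuration whose first factor $w_i$ has no exposed gap, and a gap in $g_i$ is exposed in the piece exactly when it was exposed before. Conversely, nesting any $r$ such pieces gives a connected configuration whose first factor is exposed exactly at the $r-1$ cuts. Weights multiply, so $\varphi(w)=\sum\beta(w_1)\cdots\beta(w_r)$.
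\end{proof}

For alternating forms we compute $\widehat P$ in the exterior algebra, a device familiar from Rosset's proof of the Amitsur--Levitzki theorem \cite{Ros}.

\begin{lemm}\label{lem:ext}
Let $e_I$ be the usual basis of the exterior algebra of $\mathbb C^n$, and let $\Theta_0=\sum\beta(S_I)e_I$, summed over nonempty $I$ of even size at most $d$. For such $I$, the number $\widehat{S_I}(\beta)$ is the coefficient of $e_I$ in $\sum_{r\ge1}\Theta_0^r$.
\end{lemm}

\begin{proof}
Let $\Theta_1$ be the corresponding sum over sets of odd size. By definition, $\widehat{S_I}(\beta)$ is the coefficient of $e_I$ in $\sum_r(\Theta_0+\Theta_1)^r$. Since $\Theta_0$ is central and $\Theta_1^2=0$, the even part of $(\Theta_0+\Theta_1)^r$ is $\Theta_0^r$.
\end{proof}

\begin{cor}\label{cor:cancel}
Let $T$ be as in \eqref{eq:T} with $a$ alternating. Suppose that $d=2$, or that $d=4$ and the $X_i$ are free. Then $\kappa_m(T(X))=\D_m(T,\dots,T)$ for all $m$.
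\end{cor}

\begin{proof}
By Lemma~\ref{lem:ext}, $\widehat T(\beta)=\beta(T)+G(\beta)$, where $G=0$ if $d=2$, and $G$ is a quadratic form in the numbers $\beta(x_jx_k-x_kx_j)$ if $d=4$. In the second case both $T$ and $\kappa$ are invariant under reversal of words. Indeed, reversing four letters is an even permutation, and $\kappa$ vanishes on words of more than one color. Reflecting configurations, we see that $\beta=\D'(zT)$ is also invariant under reversal. Hence $G$ and $\nabla G$ vanish at $\beta$. In both cases, therefore, $K=zT$ and $\beta=\D'(zT)$ solve \eqref{eq:crit}, and $F_T(z)=\D(zT)$.
\end{proof}

For $d=2$ this is the cancellation theorem of \cite{ELPS}.

\subsection{Case of free variables}
A \emph{test family} is a free family with
\[
\kappa_1(X_j)=0,\qquad\kappa_r(X_j)=\int t^r\,d\nu_j(t)\quad(r\ge2),
\]
where each $\nu_j$ is a nonzero finitely supported positive measure on $\R\setminus\{0\}$. These variables are FID. By Vandermonde's determinant, any finite list of their cumulants of order at least two ranges over a set with nonempty interior. Put
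\[
L=x_1+\dots+x_n,\qquad\phi_j(z)=\int\frac{zt^2}{1-zt}\,d\nu_j(t).
\]

In the expansion of $\D(zL+K)-\D(zL)$, the factors $zL$ form runs inserted into the outer gaps of a tight configuration with factors from $K$. Each run must join the block bridging its gap. Summing geometric series, we find that $\D(zL+K)-\D(zL)$ is given by the same sum as $\D(K)$, except that a block of color $j$ and size $r\ge2$ which bridges $e$ outer gaps has weight
\begin{equation}\label{eq:weight}
\int\frac{t^r}{(1-zt)^e}\,d\nu_j(t).
\end{equation}
The configuration consisting of the single letter $x_j$ has weight $\phi_j(z)$, and all other singletons have weight zero.

Let $Q\in\PP$ be self-adjoint. By Theorem~\ref{thm:formula} and Lemma~\ref{lem:crit},
\begin{equation}\label{eq:Fk}
F_{L+\eta Q}(z)=\Psi_\D(zL;\eta z\widehat Q)=\sum_{k\ge0}\eta^kF_k(z).
\end{equation}
By \eqref{eq:weight} we are in the setting of Lemma~\ref{lem:poles}, with $\nu=\sum\nu_j$. Writing $\beta^0=\D'(zL)$ and $H=\nabla\widehat Q(\beta^0)$, we have
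\begin{equation}\label{eq:F12}
F_1=z\widehat Q(\beta^0),\qquad F_2=\frac{z^2}2\,\D''(zL)(H,H).
\end{equation}
For real $z$ the functional $\beta^0$ is Hermitian, and hence $H$ is self-adjoint.

Let $\zeta=1/z$. The weights $I_{j,r}$ given by \eqref{eq:weight} with $e=1$ satisfy $I_{j,2}=\zeta\phi_j$ and $I_{j,r+1}=\zeta(I_{j,r}-\kappa_r(X_j))$. Consequently
\begin{equation}\label{eq:beta0}
\beta^0=\sum_{j=1}^n(\alpha_j+\phi_j\gamma_j),
\end{equation}
where the values of the functionals $\alpha_j,\gamma_j$ are polynomials in $\zeta$ and the cumulants. Both are supported on words which begin and end with $x_j$, and $\alpha_j(x_j)=0$, $\gamma_j(x_j)=1$.

\section{Operator model}

Let $X_1,\dots,X_n$ be jointly FID. Let $\mathcal H$ be the space of all polynomials without constant term, with the positive semidefinite form $\langle p,q\rangle=\kappa(q^*p)$. On the algebraic Fock space without vacuum, $\bigoplus_{r\ge1}\mathcal H^{\otimes r}$, define
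\begin{align*}
B_j(p_1\otimes\dots\otimes p_r)&=x_jp_1\otimes p_2\otimes\dots\otimes p_r,\\
A_j^*(p_1\otimes\dots\otimes p_r)&=x_j\otimes p_1\otimes\dots\otimes p_r,\\
A_j(p_1\otimes\dots\otimes p_r)&=\kappa(x_jp_1)\,p_2\otimes\dots\otimes p_r,
\end{align*}
with $A_j=0$ for $r=1$. Then $B_j$ is symmetric and $A_j^*$ is adjoint to $A_j$. Put $D_j=A_j+B_j$ and $Y_j=A_j+A_j^*+B_j+\kappa(x_j)$. Define linear maps $V$ and $\xi$ on $\PP$ by
\begin{align*}
V(x_j)&=B_j,& V(x_jwx_k)&=D_j^*\,w(Y)\,D_k,\\
\xi(x_j)&=x_j,& \xi(x_jwx_k)&=D_j^*\,w(Y)\,x_k,
\end{align*}
where $w$ may be empty. Note that $V(P^*)$ is adjoint to $V(P)$.

\begin{theo}\label{thm:model}
For self-adjoint $P\in\PP$ and $m\ge2$,
\[
\D_m(P,\dots,P)=\langle V(P)^{m-2}\xi(P),\xi(P)\rangle .
\]
In particular the matrix $[\D_{i+j}(P,\dots,P)]_{i,j\ge1}$ is positive semidefinite.
\end{theo}

\begin{proof}
Expand $\langle V(w_2)\cdots V(w_{m-1})\xi(w_m),\xi(w_1^*)\rangle$ for words $w_i$, reading $w_1\cdots w_m$ from right to left. The tensor factors record the unfinished blocks. The last letter starts a block, which the first letter finishes. At any other letter, $A_j^*$ starts a new block, $B_j$ continues the latest unfinished block, $A_j$ finishes it and evaluates $\kappa$ on it, and $\kappa(x_j)$ is a singleton. If all four choices were available at each such letter, we would obtain every noncrossing partition joining the first and last letters exactly once, with its weight.

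At the gap between $w_i$ and $w_{i+1}$, the definitions allow only $B_j$ or $A_j^*$ on the right, and only $B_k$ or $A_k$ on the left. This says precisely that the gap is bridged. The sum is therefore $\D_m(w_1,\dots,w_m)$.
\end{proof}

The model also bounds the pole of $F_2$ from below.

\begin{cor}\label{cor:lower}
Consider a test family in which $a$ is an atom of $\nu_j$ exactly for $j$ in a nonempty set $J$, and all other atoms have modulus less than $|a|$. Suppose that some word with first letter $x_j$ and last letter $x_k$ has a coefficient in $H$ with a pole of order $p\ge1$ at $1/a$. Then
\[
p_2\ge2p+1_J(j)+1_J(k).
\]
\end{cor}

\begin{proof}
Modulo null vectors, $\mathcal H=\bigoplus_jL^2(\nu_j)$. So the component $\xi_r$ of $\xi(H)$ in $\mathcal H^{\otimes r}$ is a function of $r$ colored variables $t_1,\dots,t_r$. In $\langle\xi(H),\xi(H)\rangle$ the first and last tensor factors correspond to the blocks bridging the two outer gaps. By \eqref{eq:weight}, for real $z$,
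\[
\D''(zL)(H,H)=\sum_r\int\frac{|\xi_r(t_1,\dots,t_r)|^2}{(1-zt_1)(1-zt_r)}.
\]
This is a finite sum whose terms are nonnegative for $z$ between $0$ and $1/a$.

We may assume that $p$ is maximal for the given $j,k$, and that $w$ is a longest word attaining it. Let $r$ be its length. Evaluate $\xi_r$ at atoms having the colors of $w$, choosing $t_1=a$ if $j\in J$ and $t_r=a$ if $k\in J$. The value is $H_wt_1\cdots t_r$ plus a combination of coefficients of longer words with the same first and last letters. It thus has a pole of order $p$, and this one term gives the bound.
\end{proof}

\section{Necessary conditions}

\subsection{The form is alternating}

\begin{prop}\label{prop:alt}
Let $Q$ be a nonzero self-adjoint form of degree $d\ge2$. If $L+\eta Q$ preserves free infinite divisibility for all $\eta>0$, then $d$ is even and $Q$ is alternating.
\end{prop}

\begin{proof}
Using \eqref{eq:beta0}, we regard $\beta^0$, $H$ and $\widehat Q(\beta^0)$ as polynomials in independent indeterminates $\phi_1,\dots,\phi_n$, $\zeta$ and $\kappa_r(X_j)$.

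Starting from any test family, we add $\epsilon\lambda_j\delta_a$ to $\nu_j$ for $j$ in a set $J$. Here $\epsilon,\lambda_j>0$, and $a$ has either sign and large modulus. Then $\phi_j(z)\sim\epsilon\lambda_ja/(1-az)$ at $1/a$ for $j\in J$, and the other $\phi_j$ are regular there.

Suppose that a polynomial has degree $p$ in $(\phi_j)_{j\in J}$, and that its part of degree $p$ involves no other $\phi_j$. Its coefficient of $(1-az)^{-p}$ is $(\epsilon a)^p$ times this part, evaluated at $\phi=\lambda$, $\zeta=a$ and the new cumulants. As $\epsilon\to0$ these cumulants tend to those of the arbitrary initial family. Hence for some choice of the data the pole has order exactly $p$.

\medskip\noindent
\textbf{Claim 1:} $H=H_0+\sum_j\phi_jN_j$, where $H_0$ and the $N_j$ do not involve $\phi$.

Take $J=[n]$. Corollary~\ref{cor:lower} and Lemma~\ref{lem:poles}(a) give $2p+2\le p_2\le4$. This proves the claim.

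Since $\partial\widehat Q(\beta^0)/\partial\phi_k=\gamma_k(H)$, the polynomial $\widehat Q(\beta^0)$ has degree at most two in $\phi$. Let $c(\phi)$ be its quadratic part. The chain rule gives
\begin{equation}\label{eq:dc}
\partial_\zeta c(\phi)=\sum_{j,k}\phi_j\phi_k\,(\partial_\zeta\gamma_k)(N_j),
\end{equation}
and $\partial_\zeta\gamma_k$ is supported on words of the form $x_kwx_k$. By \eqref{eq:F12} and Lemma~\ref{lem:poles}(a), on letting $\epsilon\to0$, we have $a\,c(\lambda)|_{\zeta=a}\ge0$ for all $\lambda\in[0,\infty)^n$ and all $a$ of large modulus. Both signs of $a$ are allowed, so
\begin{equation}\label{eq:sign}
\lambda\in[0,\infty)^n\ \text{ and }\ \partial_\zeta c(\lambda)\equiv0\quad\Longrightarrow\quad c(\lambda)\equiv0.
\end{equation}

For functionals $f,g$, define a linear map on polynomials by
\[
f\triangleright w\triangleleft g=\sum_{w=w'w''w'''}f(w')g(w''')\,w'',
\]
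where empty words are allowed. The functionals $\beta^0$ and $\gamma_j$ are taken to vanish at $1$.

\medskip\noindent
\textbf{Claim 2:} $\sum_{i,j,k}\phi_i\phi_j\phi_k\ \gamma_i\triangleright N_j\triangleleft\gamma_k=0$.

Let $\varphi(w)=\widehat w(\beta^0)$ and $\varphi(1)=1$. Differentiating the definition of $\widehat Q$ shows that
\[
\varphi\triangleright Q\triangleleft\varphi=H+h,\qquad h=\widehat Q(\beta^0)+\beta^0(H).
\]
The formula for the constant $h$ holds because a factorization into $r$ words can be split in $r+1$ ways. Let $\varepsilon$ be the functional which takes the constant term. Then $\varepsilon-\beta^0$ is the inverse of $\varphi$ for the product $(fg)(w)=\sum_{w=w'w''}f(w')g(w'')$. Therefore
\[
Q=h+(\varepsilon-\beta^0)\triangleright H\triangleleft(\varepsilon-\beta^0).
\]
As $h$ has degree at most two in $\phi$, the cubic part of this identity is the claim.

We shall use that $\gamma_k\triangleright N\triangleleft\gamma_k=0$ is possible only if $N$ contains no word $x_kwx_k$. Indeed, for a longest such word, $w$ would appear with the same coefficient.

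\medskip\noindent
\textbf{Claim 3:} no word of $N_j$ begins or ends with $x_j$.

The coefficient of $\phi_j^3$ in Claim 2 shows that $N_j$ contains no word $x_jwx_j$. By \eqref{eq:dc} and \eqref{eq:sign}, the coefficient of $\phi_j^2$ in $c$ is zero. Now take $J=\{j\}$. Then $F_1$ has at most a simple pole at $1/a$, so $p_2\le2$. A word as in the claim would give $p_2\ge3$ by Corollary~\ref{cor:lower}.

\medskip\noindent
\textbf{Claim 4:} $N_j=0$ for all $j$.

By Claim 3, the coefficient of $\phi_k^2\phi_j$ in Claim 2 reduces to $\gamma_k\triangleright N_j\triangleleft\gamma_k$. So $N_j$ contains no word $x_kwx_k$, for any $k$. By \eqref{eq:dc} and \eqref{eq:sign}, $c=0$. Taking $J=[n]$ we get $p_2\le2$, and Corollary~\ref{cor:lower} proves the claim.

\medskip
Thus $H$ does not depend on $\phi$. Its coefficient at a word $w$ of length $d-1$ is $\sum_j\phi_j(Q_{x_jw}+Q_{wx_j})$. Hence rotating a word by one letter changes the sign of its coefficient in $Q$. Rotating $d$ times shows that $d$ is even, and for $d=2$ we are done.

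For $d\ge4$ and $w$ of length $d-2$, the part of $H_w$ which is quadratic in $\phi$ equals
\[
\sum_{j,k}\phi_j\phi_k\bigl(Q_{x_jx_kw}+Q_{x_jwx_k}+Q_{wx_jx_k}\bigr)=\sum_{j,k}\phi_j\phi_k\,Q_{x_jx_kw}.
\]
So exchanging the first two letters also changes the sign. This transposition and the rotation are odd permutations which generate $\mathfrak S_d$. Hence $Q$ is alternating.
\end{proof}

\subsection{Identities forced in degree at least six}
Let $n=d\ge6$ be even and put $S=S_{[d]}$. Let $E$ be the span of the $S_I$ with $I$ nonempty of even size. Call such an $I$ \emph{proper} if $I\ne[d]$.

\begin{defi}
Given parameters $v_j$ and $\kappa_{j,r}$ ($r\ge2$), the multilinear map $\E_m$ on $E$ is the sum over configurations in which every block has one color and at least two letters, and every outer gap is bridged by a pair. A pair of color $j$ bridging an outer gap has weight $v_j$. Any other block of color $j$ and size $r$ has weight $\kappa_{j,r}$. We put $\E(K)=\sum_m\E_m(K,\dots,K)/m$.
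\end{defi}

\begin{prop}\label{prop:ident}
Let $Q$ be a nonzero self-adjoint multiple of $S$. If $L+\eta Q$ preserves free infinite divisibility for all real $\eta$, then
\[
\E_{m+1}(S_I,S,\dots,S)=0
\]
for all proper $I$, all $m\ge0$ and all complex values of the parameters.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ext}, $\widehat Q(\beta)=\beta(Q)+G_2(\beta)+G_3(\beta)+\cdots$, where $G_r$ is homogeneous of degree $r$ in the numbers $\beta(S_I)$ with $I$ proper. The quadratic form $G_2$ pairs each such $I$ with its complement, so it is nondegenerate in these numbers. In particular $\nabla\widehat Q\in E$, and only the restriction of $\D(zL+\cdot)$ to $E$ enters \eqref{eq:Fk}.

Take the test family with measures $\nu_j+v_ja^{-2}\delta_a$, where $v_j>0$, and use the variable $u=(1-az)^{-1}$. Let $a\to0$. For small $a$ the weights \eqref{eq:weight} are holomorphic for $2\le|u|<\infty$. On the circle $|u|=2$ we have $|z|\ge1/(2|a|)$, so they converge uniformly there. For $e\ge1$ the limit is $v_ju^e\delta_{r,2}$, and for $e=0$ it is
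\[
\kappa_{j,r}=\int t^r\,d\nu_j+v_j\delta_{r,2}.
\]
Thus $\D(zL+K)-\D(zL)$ tends to $\E(uK)$ coefficientwise for $K\in E$. The parameters obtained in this way have nonempty interior in each finite set of coordinates, so it suffices to treat them.

By Lemma~\ref{lem:poles}(b), $u^{-k}z^{-k}F_k$ is holomorphic at $u=\infty$ for $k\ge1$. By Cauchy's formula on $|u|=2$, the limit $f_k$ of $z^{-k}F_k$ is a polynomial in $u$ of degree at most $k$. Let $\theta$ be a formal variable and $y=u\theta$. Rescaling $K$ and $\beta$ in \eqref{eq:crit} gives
\[
\sum_{k\ge1}f_k\theta^k=\Psi_\E\bigl(0;\theta\widehat Q(u\,\cdot)\bigr)=\Psi_\E\bigl(yQ;\,y(uG_2+u^2G_3+\cdots)\bigr).
\]
The coefficient of $y^k$ on the right is a polynomial in $u$ and equals $u^{-k}f_k$, so it is constant. By \eqref{eq:exp}, the vanishing of the coefficient of $u^2$ reads
\begin{equation}\label{eq:u2}
yG_3(\beta_y)+\frac{y^2}2\,\E''(yQ)\bigl(\nabla G_2(\beta_y),\nabla G_2(\beta_y)\bigr)=0,\qquad\beta_y=\E'(yQ).
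\end{equation}

We have $\beta_y(S_I)=\sum_my^m\E_{m+1}(S_I,Q,\dots,Q)$. Suppose these series are not all zero for proper $I$, and let $p$ be their least order. Then $p\ge2$, since for $m\le1$ some color occurs only once. By nondegeneracy, $\nabla G_2(\beta_y)=y^pK+O(y^{p+1})$ with $0\ne K\in E$. The polynomial $K$ is self-adjoint, because $\beta_y$ is Hermitian and $G_2$ is real on Hermitian functionals.

The words of $K$ have no repeated letters, so only the nested pairing of a word with its reverse contributes to $\E_2(K,K)$. Hence $\E_2(K,K)>0$, and the second term of \eqref{eq:u2} has order exactly $2p+2$. The first has order at least $3p+1>2p+2$. This is a contradiction.
\end{proof}

\section{A nonvanishing sum over colored noncrossing partitions}

We keep $n=d\ge6$ even, and put $O=\{1,2,3\}$ and $Z=\{5,\dots,d\}$.

\begin{prop}\label{prop:nonzero}
For some odd $m$, the polynomial $\E_{m+1}(S_Z,S,\dots,S)$ in the parameters $v_j,\kappa_{j,r}$ is not zero.
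\end{prop}

We shall collect some of the coefficients of these polynomials into a rational generating function and exhibit a pole of order four.

For a set $U$ of colors write
\[
v(U)=\sum_{i\in U}v_i,\qquad\omega(U)=(|U|-1)!\,v(U),\qquad\rho(U)=(-1)^{\binom{|U|}2},
\]
with $\omega(\emptyset)=0$. For disjoint sets, $\sgn(U_1,U_2,\dots)$ is the sign of the sequence which lists each of them in turn in increasing order. For $U\subseteq O\cup Z$ let $U^c=(O\cup Z)\setminus U$ and $\epsilon(U)=\sgn(U,\{4\},U^c)$. Since $|O\cup Z|$ is odd,
\begin{equation}\label{eq:split}
S=\sum_{U\subseteq O\cup Z}\epsilon(U)\,S_U\,x_4\,S_{U^c},\qquad\epsilon(U^c)=-\epsilon(U).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:nonzero}]
Set $\kappa_{j,2}=1$, and fix odd $k_1,k_2,k_3\ge3$, to be chosen later. For odd $k\ge3$ put $m=k+\sum_{j\in O}(k_j-1)$. Let $\Sigma_k$ be the coefficient of $\kappa_{1,k_1}\kappa_{2,k_2}\kappa_{3,k_3}\kappa_{4,k}$ in $\E_{m+1}(S_Z,S,\dots,S)$. It counts configurations with four odd blocks $\Delta_1,\dots,\Delta_4$ of colors $1,\dots,4$, all other blocks being pairs.

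The letters of $\Delta_4$ cut the circle into $k$ arcs, which we call \emph{pockets}. Each pocket is a union of blocks. Its \emph{type} is the subset $A$ of $\{0,1,2,3\}$ which contains $0$ if the pocket contains the factor $S_Z$, and $j\in O$ if it contains $\Delta_j$.

\medskip\noindent
\textbf{Claim 1:} a pocket of type $A$ contains exactly $\sum_{j\in A\cap O}(k_j-1)$ whole factors $S$.

Contract each factor $S$ to a point and ignore $S_Z$. The $\Delta_j$ become polygons with disjoint interiors in a convex $m$-gon. Strictly beyond each side of $\Delta_j$ lies an even number of vertices, since their letters of color $j$ are paired with each other. As $m$ is odd, no two of the four polygons share a side.

Suppose a pocket contains $r\le3$ of the polygons, and triangulate the rest of it with $t$ triangles. The number of its whole factors $S$ is $t+\sum_{j\in A\cap O}(k_j-2)$. This is even, so $t\equiv r\pmod2$. The side of each of the $r$ polygons which faces $\Delta_4$ borders one of the triangles, and each triangle serves at most two polygons in this way. So $t\ge r/2$, and together with the parity this gives $t\ge r$. The stated number is thus a lower bound in each pocket. These bounds add up to $m-k$, so all are attained.

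\medskip\noindent
\textbf{Transfer matrices.}
By \eqref{eq:split}, a pocket begins with a word of some $S_U$ and ends with a word of some $S_{U'}$. Let $\Omega_A(U,U')$ be the total signed weight of such pockets of type $A$, with the number of factors given in Claim 1. Counting the letters of each color modulo two shows that this entry vanishes unless the symmetric difference of $U$ and $U'$ is
\begin{equation}\label{eq:charge}
A\cap O\quad\text{if }0\notin A,\qquad\qquad(A\cap O)\cup Z\quad\text{if }0\in A.
\end{equation}
Let $\J$ be the matrix whose only nonzero entries are $\J(U,U^c)=\epsilon(U)$. Then
\[
\Sigma_k=\sum\Tr(\Omega_{A_1}\J\cdots\Omega_{A_k}\J),
\]
summed over $A_1\sqcup\dots\sqcup A_k=\{0,1,2,3\}$ with $0\in A_1$. We define $\Sigma_k$ by this formula for all $k\ge1$. It vanishes for even $k$ by \eqref{eq:charge}. Write $\Omega=\Omega_\emptyset$ and $\Omega_j=\Omega_{\{j\}}$. Then
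\begin{equation}\label{eq:gen}
\sum_{k\ge1}\Sigma_kx^{-k}=\sum\Tr\prod_{i=1}^r\Bigl(\Omega_{A_i}\J\,(x-\Omega\J)^{-1}\Bigr),
\end{equation}
where now the $A_i$ are nonempty and $r\le4$. It suffices to find parameters for which this function has a pole other than $0$.

We need the entries of $\Omega$ and of the $\Omega_j$. Call the pairs joining two given factors within a pocket a \emph{bundle}. Reordering a bundle does not change the total sign, since it permutes the letters of two factors in the same way. Summed over its orderings, a bundle with color set $U$ has weight $\omega(U)$ if one of its pairs bridges an outer gap, and $|U|!$ otherwise.

A pocket of type $\emptyset$ is a single bundle, so $\Omega$ is diagonal with entries $\rho(U)\omega(U)$. A pocket of type $\{0\}$ consists of three bundles. The only possibly nonzero entries of $\Omega_0$ are, for $C\subseteq O$ and $Z=Z_1\sqcup Z_2$,
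\begin{multline}\label{eq:Om0}
\Omega_0(C\cup Z_1,C\cup Z_2)\\
=\sgn(C,Z_1)\sgn(Z_1,Z_2)\sgn(Z_2,C)\,\rho(C)\rho(Z_1)\rho(Z_2)\,|C|!\,\omega(Z_1)\omega(Z_2).
\end{multline}

Consider a pocket of type $\{j\}$, $j\in O$. The block $\Delta_j$ meets all its whole factors and one of its two ends, since otherwise a letter of color $j$ would have no partner. Starting from that end, the bundles across the outer gaps along $\Delta_j$ carry alternately color sets $B$ and $B'=[d]\setminus(B\cup\{j\})$, with $4\notin B$. There are $k_j-1$ of them, so the last carries $B'$. The bundle along the remaining side of $\Delta_j$ avoids both $B$ and $B'$ and is therefore empty. The last outer gap then carries $B$, and the remaining pairs join the two ends. Hence for $j\notin W$, each of $\Omega_j(W,W\cup\{j\})$ and $\Omega_j(W\cup\{j\},W)$ has the form
\begin{equation}\label{eq:Omj}
\sum_{\emptyset\ne B\subseteq W}\pm\,|W\setminus B|!\ \omega(B)\,\bigl(\omega(B)\omega(B')\bigr)^{(k_j-1)/2}.
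\end{equation}

\medskip\noindent
\textbf{Choice of the parameters.}
Let $s=(d-4)/2\ge1$. Let $Z'$ consist of the first $s$ elements of $Z$ and $Z''$ of the last $s$. The matrix $\Omega\J$ preserves each coordinate plane indexed by a pair $\{U,U^c\}$. On that plane it is off-diagonal, with square
\begin{equation}\label{eq:square}
-\rho(U)\rho(U^c)\,\omega(U)\omega(U^c)=(-1)^s\omega(U)\omega(U^c).
\end{equation}
Take a small $t>0$, and let $\delta>0$ be the small solution of
\[
s(t+\delta)(1-t-\delta)=(s+2)\,t(1-t).
\]
Impose
\[
(v_1,v_2,v_3)=(\delta,0,-\delta),\qquad v(Z')=t,\qquad v(Z'')=1-t.
\]
Subject to this, let the $v_i$ with $i\in Z\setminus\{d\}$ be small and generic, so that $v_d$ is close to $1$. The parameter $v_4$ does not occur in $\Omega$ or $\Omega_0$ and is still free. Choose $h\ne0$ with
\begin{equation}\label{eq:h}
h^2=(-1)^s\omega(Z')\omega(Z''\cup O)=(-1)^s\,s(s+1)(s+2)\,\omega(Z')\omega(Z'').
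\end{equation}
Call a plane \emph{resonant} if $h$ is an eigenvalue of $\Omega\J$ on it. The other eigenvalue is then $-h$, so $(x-\Omega\J)^{-1}$ has a simple pole at $h$.

For $C\subseteq O$ let $\mathcal V_C$ be the plane with $U=Z'\cup C$. On it \eqref{eq:square} equals
\[
(-1)^s(s+|C|-1)!\,(s+2-|C|)!\,\bigl(t+v(C)\bigr)\bigl(1-t-v(C)\bigr).
\]
Thus $\mathcal V_C$ is resonant exactly for
\begin{equation}\label{eq:chain}
C=\emptyset,\ \{1\},\ \{1,2\},\ O.
\end{equation}
For these $C$ choose left and right eigenvectors $l_C,r_C$ for $h$ with $l_Cr_C=1$. Both coordinates of each are nonzero. By genericity, no plane with $U\cap Z\notin\{\emptyset,Z',Z'',Z\}$ is resonant. On planes with $U\cap Z\in\{\emptyset,Z\}$ the matrix $\Omega_0$ vanishes by \eqref{eq:Om0}.

\medskip\noindent
\textbf{Claim 2:} the coefficient of $(x-h)^{-4}$ in \eqref{eq:gen} is
\begin{equation}\label{eq:four}
2\,(l_O\Omega_0\J r_\emptyset)\,(l_\emptyset\Omega_1\J r_{\{1\}})\,(l_{\{1\}}\Omega_2\J r_{\{1,2\}})\,(l_{\{1,2\}}\Omega_3\J r_O).
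\end{equation}

Only the six terms with $r=4$ contribute, and only through cycles of four resonant planes. By \eqref{eq:charge} the unordered pair $\{U\cap Z,Z\setminus U\}$ is constant along a cycle, so the planes are of the form $\mathcal V_C$. The matrix $\Omega_0$ replaces $C$ by $O\setminus C$, while $\Omega_j$ adds or removes $j$. By \eqref{eq:chain} there is one cycle for the order $(0,1,2,3)$, one for $(0,3,2,1)$, and no other.

Reflection of configurations exchanges these two orders. It multiplies signs by $\rho(Z)\rho([d])^m$, which is $1$ because $|Z|=d-4$ and $m$ is odd. The two terms of \eqref{eq:gen} are therefore equal, and the claim follows.

\medskip\noindent
\textbf{Claim 3:} $l_O\Omega_0\J r_\emptyset\ne0$.

Put $l=l_O$ and $y=\J r_\emptyset$, so that $l\Omega\J=hl$ and $\J\Omega y=hy$. Two entries of $\Omega_0$ contribute. By \eqref{eq:Om0} they are
\[
\Omega_0(Z'',Z')=(-1)^s\omega(Z')\omega(Z''),\qquad\Omega_0(Z'\cup O,Z''\cup O)=-6\,\Omega_0(Z'',Z').
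\]
The eigenvector equations give
\[
\frac{l(Z'\cup O)}{l(Z'')}=\frac{\epsilon(Z'')\rho(Z'')\omega(Z'')}h,\qquad
\frac{y(Z''\cup O)}{y(Z')}=-\frac{\epsilon(Z')\rho(Z')\omega(Z')}h.
\]
Since $\epsilon(Z'')=(-1)^s\epsilon(Z')$, by \eqref{eq:h} the product of these ratios is $-1/(s(s+1)(s+2))$. Hence
\[
l\,\Omega_0\,y=l(Z'')\,\Omega_0(Z'',Z')\,y(Z')\Bigl(1+\frac6{s(s+1)(s+2)}\Bigr)\ne0.
\]

\medskip\noindent
\textbf{Claim 4:} the other three brackets in \eqref{eq:four} are nonzero if first $v_4$ and then $k_1,k_2,k_3$ are chosen large enough.

The bracket containing $\Omega_j$ combines two sums \eqref{eq:Omj}, with nonzero coefficients independent of $v_4$ and $k_j$. The sums belong to the disjoint sets
\[
W=Z'\cup\{i\in O:i<j\}\qquad\text{and}\qquad W=Z''\cup\{i\in O:i>j\}.
\]
So $B=\{d\}$ occurs exactly once, and every $B$ which occurs has $|B|\le s+2\le d-3$.

The base $\omega(B)\omega(B')$ is affine in $v_4$, with slope $(|B|-1)!\,(d-2-|B|)!\,v(B)$. For $B=\{d\}$ the slope is close to $(d-3)!$. For the other singletons it is small. For $2\le|B|\le d-3$ its modulus is at most $2(d-4)!<(d-3)!$. Thus for large $v_4$ the base for $B=\{d\}$ has strictly the largest modulus, and for large $k_j$ its term dominates.

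So \eqref{eq:four} is nonzero, and \eqref{eq:gen} has a pole at $h\neq0$.
\end{proof}

\section{Characterization of forms with a linear part preserving free infinite divisibility}

\begin{theo}\label{main}
Let $d\ge2$ and let
\[
T=\sum_{i_1,\dots,i_d=1}^n a_{i_1,\dots,i_d}\,x_{i_1}\cdots x_{i_d}+\sum_{i=1}^n b_ix_i
\]
be self-adjoint, with $a\ne0$ and all $b_i\ne0$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $T(X_1,\dots,X_n)$ is FID for every free family of FID variables.
\item[(ii)] The tensor $a$ is alternating and $d\in\{2,4\}$.
\end{enumerate}
The implication \textup{(ii)}$\Rightarrow$\textup{(i)} holds for arbitrary real $b_i$. For $d=2$ it holds moreover for all jointly FID families, free or not.
\end{theo}

\begin{proof}
Assume (ii). By Corollary~\ref{cor:cancel} and Theorem~\ref{thm:model}, the matrix $[\kappa_{i+j}(T(X))]_{i,j\ge1}$ is positive semidefinite, so $T(X)$ is FID. This argument allows any real $b_i$, and uses freeness only when $d=4$.

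Assume (i). Real multiples of FID variables are FID, so after rescaling the variables we may suppose that $T=L+Q$, with $Q$ a form of degree $d$. Then $r^{-1}T(rx)=L+r^{d-1}Q$ preserves free infinite divisibility for every real $r\ne0$. By Proposition~\ref{prop:alt}, $Q$ is alternating and $d$ is even. In particular $L+\eta Q$ has the property for all real $\eta$.

Suppose that $d\ge6$. Choose $I$ such that $S_I$ occurs in $Q$, and set the variables outside $I$ equal to zero. We are then in the situation of Proposition~\ref{prop:ident}, whose conclusion contradicts Proposition~\ref{prop:nonzero}.
\end{proof}

The theorem also restricts polynomials with several homogeneous components.

\begin{cor}\label{cor:final}
Let $P$ be a self-adjoint polynomial of degree $d\ge2$, and let $\ell$ be a real linear form in which every variable occurs. If $P+t\ell$ preserves free infinite divisibility for arbitrarily large $t$, then $d\in\{2,4\}$ and the leading form of $P$ is alternating.

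In particular, a self-adjoint Lie polynomial preserves free infinite divisibility after the addition of every real linear form if and only if its degree is at most two.
\end{cor}

\begin{proof}
Let $Q$ be the leading form and put $r=t^{1/(d-1)}$. The polynomials $r^{-d}(P+t\ell)(rx)$ have the property and converge to $Q+\ell$. Positivity of the cumulant matrix passes to the limit, so Theorem~\ref{main} applies to $Q+\ell$.

Reversal of words multiplies a homogeneous Lie polynomial of degree four by $-1$, while it fixes an alternating form of degree four. This excludes $d=4$ for Lie polynomials. The converse is the case $d=2$ of the theorem.
\end{proof}

\begin{Rem}
Theorem~\ref{main} contains the characterization of \cite{ELPS}, in which the $b_i$ may vanish. Indeed, if $d=2$ and $a$ is not skew-symmetric, then $T$ is not an affine function on $\R^n$. Set equal to zero the variables on which this function does not depend, and translate the others to a point where no partial derivative vanishes. Up to a constant, the resulting polynomial satisfies the hypotheses of the theorem and violates (ii).
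\end{Rem}

\begin{Rem}
In higher degree the hypotheses cannot simply be dropped, because the property is preserved by composition in disjoint sets of variables. The cubic $x_3+i[i[x_1,x_2],x_3]$ has the property, so the condition $b_i\ne0$ is needed. With $U=x_1+x_2+i[x_1,x_2]$, the cubic $U+x_3+i[U,x_3]$ has it too, so a single value of $t$ does not suffice in Corollary~\ref{cor:final}. We do not classify polynomials of these two kinds, nor do we determine which sums of a quadratic and a quartic alternating form have the property.
\end{Rem}

\end{document}
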